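\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cl}{c\ell}
\newcommand{\tcl}{\widetilde{c\ell}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hg}{\operatorname{Hg}}

\begin{document}

\title[The Range of Uniqueness for Gysin Coherent Classes]{The Range of Uniqueness for Gysin Coherent Characteristic Classes of Singular Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


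\subjclass[2020]{57R20, 55N33, 14C17, 14C25, 14C30, 32S60}

\keywords{Gysin restriction, Characteristic Classes, Singularities, Goresky-MacPherson $L$-classes, Algebraic Cycles, Standard Conjectures}

\begin{abstract}
Banagl and Wrazidlo proved that, in the homology of an ambient Grassmannian, a Gysin coherent characteristic class of singular varieties is determined by its genus and its cohomological part.
We determine exactly what remains of this theorem over an arbitrary smooth projective variety $W$.
Two homology classes of $W$ arise from two Gysin coherent classes with a common genus if and only if they are even and their Cartesian powers have the same intersection numbers with all algebraic cycles.
Uniqueness therefore holds if the even cohomology of $W$ is algebraic, and fails if it contains a class that is not Hodge.
We construct Gysin coherent classes whose genus is the signature and which differ from the Goresky-MacPherson $L$-class on a normal fourfold.
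The assertion that no such class is Hodge-valued turns out to be equivalent to Grothendieck's standard conjectures over $\C$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We determine how much of a characteristic class of singular complex varieties is encoded in its genus.
On topological spaces the answer is classical.
By the method of Thom, the Goresky-MacPherson $L$-class \cite{gm1} is characterized by the signatures of transverse subspaces with trivial normal bundle \cite{cs}.
These subspaces are rarely algebraic, so the method is not available for classes defined only on varieties.

Banagl and Wrazidlo \cite{bw} proposed an algebraic substitute.
A \emph{Gysin coherent characteristic class} $\cl=(\cl^*,\cl_*)$ attaches a homology class $\cl_*(i)\in H_*(V)$ to each inclusion $i\colon X\to V$ of a compact variety in a smooth one.
This class is multiplicative under products and obeys a Verdier-Riemann-Roch formula, with correction term $\cl^*$, for transverse intersections with smooth subvarieties.
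Its component of degree zero is the \emph{genus}.
The uniqueness theorem of \cite{bw} says that $\cl^*$ and the genus determine $\cl_*(i)$ when $V$ is a Grassmannian.
Banagl, Sch\"urmann and Wrazidlo \cite{bsw} showed that the Hodge-theoretic class $IT_{1*}$ of \cite{bsy}, as well as the Chern and Todd classes, satisfy the axioms, the first and the last on Cohen-Macaulay varieties.
They deduced that $L_*=IT_{1*}$ on Schubert varieties in Grassmannians.

This raises the question whether the restriction to Grassmannians is essential, and in particular whether the $L$-class is the only Gysin coherent class of signature type.
The answer is governed by algebraic cycles.
Let $W$ be an irreducible smooth projective variety, and identify its rational homology and cohomology.
For even classes $x,y$ on $W$, write $x\sim y$ if
\[
\int_{Z}x\times\dots\times x=\int_{Z}y\times\dots\times y
\qquad\text{for all $r\geq1$ and all subvarieties $Z\subset W^r$.}
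\]
Our main result is Theorem \ref{thm.main}, which reads as follows.

\begin{thm*}
For $x,y\in H_*(W)$, the following are equivalent.
\begin{enumerate}
\item There are Gysin coherent classes $\cl$, $\tcl$ with the same cohomological part and the same genus, and an inclusion $i\colon X\to W\times\PP^n$ of an irreducible subvariety, such that $\cl_*(i)$ and $\tcl_*(i)$ project to $x$ and $y$.
\item The classes $x$ and $y$ are even, and $x\sim y$.
\end{enumerate}
In {\rm(1)} one may take $n=3$, and for $X$ a normal hypersurface that depends only on $W$.
\end{thm*}

Thus uniqueness holds over every $W$ with algebraic even cohomology, and it fails as soon as $h^{p,q}(W)\neq0$ for some $p\neq q$ with $p+q$ even.
If $W$ satisfies the Hodge conjecture, these two cases are exhaustive (Corollary \ref{cor.range}).

That (1) implies (2) follows quickly from the theorem of \cite{bw} and multiplicativity (Section \ref{sec.genus}).
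The converse requires a supply of new characteristic classes.
In Section \ref{sec.cones}, we encode the general point of $W$ in the isomorphism type of a cone, and attach to every variety $X$ the cycles in $X\times W^r$ along which the tangent cone of $X$ has $r$ such factors.
These cycles are compatible with products and with transverse intersections.
In Section \ref{sec.twist}, we use them to twist a known class by an arbitrary even cohomology class $\alpha$ of $W$.
The genus of the twisted class sees only the integrals of the powers of $\alpha$ over algebraic cycles, while its value on one test variety recovers $\alpha$.

For the $L$-class we obtain the following (Example \ref{ex.elliptic} and Theorem \ref{thm.standard}).
Say that a class is of \emph{signature type} if its cohomological part is the Hirzebruch $L$-class of the normal bundle and its genus is the intersection homology signature.

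\begin{cor*}
\begin{enumerate}
\item There are infinitely many Gysin coherent classes of signature type.
They are already distinguished by one normal projective fourfold.
\item The $L$-class is the only Hodge-valued Gysin coherent class of signature type, in projective ambient varieties, if and only if homological and numerical equivalence agree on all smooth complex projective varieties.
\end{enumerate}
\end{cor*}

The equality $L_*=IT_{1*}$, conjectured in \cite{bsy}, motivated both \cite{bw} and \cite{bsw}.
It was established for rational homology manifolds in \cite{fp,fps}, for many further varieties in \cite{ams}, and recently in general by Tan \cite{tan}, whose proof tests the two classes on framed real submanifolds.
Our results show that some input beyond the axioms is unavoidable, since even the standard conjectures would not make the general equality a formal consequence of Gysin coherence and the Hodge index theorem.
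We use Tan's theorem only in statements about the $L$-class, and only to know that this class is algebraic.
The main theorem does not depend on it.

The twisted classes are sums over singular strata, as are the formulae of Cappell and Shaneson \cite{cs}.
Pulling back cohomology from a parameter space of singularities, and summing over multisingularities with exponential weights, are ideas from the theory of Thom polynomials; see Kazarian \cite{kaz}.
The relation $\sim$ is suggested by the Tannakian theory of motives \cite{andre}.

We close with two limitations.
Our results do not strengthen Tan's theorem, and they prove no new case of the standard conjectures.
Moreover, the twisted classes depend on analytic moduli of singularities.
We do not know whether a Gysin coherent class of signature type that is invariant under homeomorphisms has to be the $L$-class.

\textbf{Notation.}
Varieties are reduced, pure-dimensional and quasiprojective over $\C$.
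All (co)homology has rational coefficients, and $H^{\ev}$, $H_{\ev}$ denote the even parts.
On smooth projective varieties we identify $H^*$ and $H_*$ by Poincar\'e duality.
A class is \emph{algebraic} if it is a rational combination of classes of subvarieties, and \emph{Hodge} if it is a sum of rational classes of types $(p,p)$.
Neither need be homogeneous.
Whitney stratifications are complex algebraic.

\section{Gysin Coherent Characteristic Classes}\label{sec.gysin}
We begin with the framework of \cite{bw}.
Let $\X_0$ be the family of all inclusions $X\to V$ of compact irreducible subvarieties in smooth varieties, and let $\X_{CM}$ be the subfamily, used in \cite{bsw}, in which $X$ is Cohen-Macaulay.
Throughout, $\X$ is either of these two families.
Both are closed under products, under isomorphisms, and under closed embeddings of $V$ in larger smooth varieties.

A \emph{notion of transversality} is a symmetric relation between closed irreducible subvarieties of smooth varieties with three properties.
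\begin{itemize}
\item[(T1)] Transverse subvarieties intersect in the expected pure dimension.
\item[(T2)] If $X,X'$ are subvarieties of a Grassmannian of subspaces of $\C^N$ whose inclusions are in $\X$, then $X$ is transverse to $gX'$ for all $g$ in a dense open subset of $GL_N(\C)$.
\item[(T3)] The relation is preserved by restriction to Zariski open subsets.
\end{itemize}

\begin{defn}[{\cite[Definition 6.2]{bw}}]\label{def.gysin}
Suppose given a class $\cl^*(f)\in H^*(M)$ with constant term $1$ for each closed inclusion $f\colon M\to V$ of smooth varieties, and a class $\cl_*(i)\in H_*(V)$ with top component $[X]$ for each inclusion $i\colon X\to V$ of a compact subvariety in a smooth variety.
The pair $\cl=(\cl^*,\cl_*)$ is \emph{Gysin coherent} with respect to $\X$ if the following hold.
\begin{itemize}
\item[(G1)] $\cl_*(i\times i')=\cl_*(i)\times\cl_*(i')$.
\item[(G2)] Both $\cl^*$ and $\cl_*$ are natural under isomorphisms of ambient varieties.
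\item[(G3)] $f_*\cl_*(j)=\cl_*(f\circ j)$ for $j\colon X\to M$ and $f\colon M\to V$ as above.
\item[(G4)] For some notion of transversality,
\[
f^!\cl_*(i)=\cl^*(f)\cap\cl_*(X\cap M\to M)
\]
whenever $i\in\X$ and $M$ is irreducible and transverse to $X$.
Here $f^!$ is the topological Gysin map.
\end{itemize}
The \emph{genus} of $\cl$ sends $i$ to the degree of the zero-dimensional component of $\cl_*(i)$.
\end{defn}

We call two Gysin coherent classes \emph{congeneric} if they have the same cohomological part $\cl^*$ and the same genus.
We call $\cl$ \emph{algebraic}, respectively \emph{Hodge-valued}, if $\cl_*(i)$ is algebraic, respectively Hodge, for all $i\in\X$ with projective target.

\begin{thm}[{\cite[Theorem 6.4]{bw}}]\label{thm.bw}
Congeneric classes agree on every inclusion in $\X$ whose target is a Grassmannian.
\end{thm}

\begin{lemma}\label{lem.even}
The values $\cl_*(i)$ of a Gysin coherent class are even.
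\end{lemma}

\begin{proof}
Let $x=\cl_*(i)$ have odd part $x'$.
By (G1) and (G2), the class $x\times x$ is invariant under the interchange of the factors of $V\times V$.
The interchange sends the K\"unneth component $x'\times x'$ to its negative, so $x'=0$.
\end{proof}

The classes that we shall twist have slightly better properties.

\begin{defn}\label{def.basic}
A \emph{basic class} $\kappa$ consists of a normalized characteristic class $\kappa^*$ of complex vector bundles and of classes $\kappa_*(X)\in H_{\ev}(X)$, for all projective varieties $X$, subject to the following conditions.
\begin{itemize}
\item[(K1)] $\kappa_*(X)$ is algebraic, has top component $[X]$, and is natural under isomorphisms.
\item[(K2)] $\kappa_*(X)$ is the sum of the images of the classes of the irreducible components of $X$.
\item[(K3)] $\kappa_*(X\times X')=\kappa_*(X)\times\kappa_*(X')$.
\item[(K4)] Let $X\subset V$ be compact and irreducible, with $V$ smooth.
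Let $f\colon M\to V$ be a smooth irreducible closed subvariety, with normal bundle $N_f$, which is transverse to a Whitney stratification of $X$.
Then $f^!\kappa_*(X)=\kappa^*(N_f)\cap\kappa_*(X\cap M)$ in $H_*(M)$.
\end{itemize}
\end{defn}

\begin{example}\label{ex.mather}
The Chern-Mather class \cite{macph} is basic, with $\kappa^*$ the total Chern class.
Properties (K1)--(K3) are immediate from the definition by the Nash blow-up.
For (K4), write the class as $c_*(Eu_X)$.
The Euler obstruction is constructible for every Whitney stratification and restricts to $Eu_{X\cap M}$ on a transverse $M$ \cite[Lemma 1.1]{pp}.
Thus \cite[Corollary 2.7]{sch} gives the formula in Chow groups, and \cite[Theorem 19.2]{fulton} transfers it to homology.
See also \cite[Section 8]{bsw}.
\end{example}

\begin{example}\label{ex.L}
The Goresky-MacPherson $L$-class is basic, with $\kappa^*=L^*$.
Properties (K3) and (K4) are shown in \cite[Section 9]{bw}, the latter by means of Banagl's restriction formula \cite{ban}.
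Property (K2) holds because the self-dual intersection complex is the orthogonal sum of those of the components.
Finally, $L_*(X)=IT_{1*}(X)$ by \cite[Theorem A]{tan}, and $IT_{1*}(X)$ is algebraic by construction \cite[Section 2]{bsw}.
\end{example}

\section{Algebraic Invariants of Cohomology Classes}\label{sec.invariants}
In this section, $V$ and $V'$ are irreducible smooth projective varieties.

\begin{defn}
The \emph{algebraic invariants} of $x\in H^{\ev}(V)$ are the numbers $\int_{V^r}x^{\times r}\cup\xi$, where $r\geq1$ and $\xi\in H^*(V^r)$ is algebraic.
We write $x\sim y$ if $x$ and $y$ have the same algebraic invariants, and we call $x$ \emph{null} if $x\sim0$.
\end{defn}

\begin{lemma}\label{lem.sim}
Let $x,y\in H^{\ev}(V)$.
\begin{enumerate}
\item If $x\sim y$ and $u\colon H^*(V)\to H^*(V')$ is induced by an algebraic class on $V\times V'$, then $u(x)\sim u(y)$.
\item If $x\sim y$ and $a$ is algebraic, then $x+a\sim y+a$.
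\item If $x\sim y$, then $x-y$ is orthogonal to all algebraic classes.
The converse holds if $x$ and $y$ are algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
Algebraic classes are stable under products, pull-back and push-forward.
Hence the transpose of $u^{\otimes r}$ preserves them, which proves (1).
For (2), expand $(x+a)^{\times r}$.
Integrating $\xi$ against $a$ over some of the factors of $V^r$ leaves an algebraic class on the other factors.
So every term is an algebraic invariant of $x$ or a constant.

The first claim of (3) is the case $r=1$.
Conversely, let $z=x-y$ be algebraic and orthogonal to all algebraic classes.
Integrating $\xi$ against $z$ over the first $r-1$ factors leaves an algebraic class on the last one.
Thus $z\sim0$, and $x\sim y$ by (2).
\end{proof}

Let $\Hg(V)$ be the Hodge group of $H^*(V)$, that is, the smallest $\Q$-subgroup of $GL(H^*(V))$ whose real points contain the circle that defines the Hodge structure.
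It is connected, and its invariants in any tensor construction on $H^*(V)$ are the Hodge classes; see \cite[Section 3]{deligne}.

\begin{prop}\label{prop.hodgegroup}
Let $x\in H^{\ev}(V)$ and $g\in\Hg(V)(\Q)$.
Then $gx\sim x$.
Consequently:
\begin{enumerate}
\item If $x$ is not Hodge, then $x\sim y$ for some $y\neq x$.
\item If $gx=tx$ with $t\in\Q\setminus\{\pm1\}$, then $x$ is null.
\end{enumerate}
\end{prop}

\begin{proof}
For algebraic $\xi$, the functional $\int_{V^r}(-)\cup\xi$ on $H^*(V)^{\otimes r}$ is a Hodge tensor, so it is fixed by $g$.
This gives $gx\sim x$.
The rational points of a connected linear algebraic $\Q$-group are Zariski dense \cite[Corollary 18.3]{borel}, whence (1).
In (2), an invariant of degree $r$ is equal to $t^r$ times itself.
\end{proof}

We shall refer to two of the standard conjectures \cite{kl68,kl94}.
Conjecture $D(V)$ states that an algebraic class orthogonal to all algebraic classes is zero in $H^*(V)$.
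Conjecture $B(V)$ states that the inverses of the hard Lefschetz isomorphisms are induced by algebraic classes on $V\times V$.
Over $\C$, conjecture $B(V)$ implies $D(V)$, and $D(V\times V)$ implies $B(V)$ \cite[Sections 4 and 5]{kl94}.

\begin{prop}\label{prop.B}
If $B(V)$ holds, then every null Hodge class on $V$ is zero.
\end{prop}

\begin{proof}
Let $h$ be an ample class and $m=\dim V$.
Define $*$ by
\[
*(h^jz)=(-1)^{l(l+1)/2}h^{m-l-j}z\qquad\text{for $z\in H^l(V)$ primitive.}
\]
Conjecture $B(V)$ implies that $*$ is induced by an algebraic class \cite[Section 4]{kl94}.
Hence $\int_Vx\cup *x$ is an algebraic invariant of $x$.
By the Hodge-Riemann relations, it is positive for every nonzero Hodge class.
\end{proof}

\section{Classes with a Common Genus}\label{sec.genus}
The following theorem gives one implication of our main result.

\begin{thm}\label{thm.genus}
Let $\cl$ and $\tcl$ be congeneric, and let $i\colon X\to V$ be in $\X$, with $V$ irreducible and projective.
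Then $\cl_*(i)\sim\tcl_*(i)$.
\end{thm}

\begin{proof}
Both classes are even by Lemma \ref{lem.even}.
We first show that their difference $\delta$ is orthogonal to all algebraic classes.
Let $E$ be a nonzero algebraic vector bundle on $V$, and let $h$ be the class of a very ample line bundle $\mathcal{O}(1)$.
For $l\gg0$, the sections of $E(l)$ define a closed embedding $f\colon V\to G$ in a Grassmannian, such that $E(l)$ is the pull-back of the universal quotient bundle.
By (G2), (G3) and Theorem \ref{thm.bw}, we have $f_*\delta=0$.
Therefore
\[
\langle\operatorname{ch}(E)\cup e^{lh},\delta\rangle=0\qquad\text{for }l\gg0.
\]
The left hand side is a polynomial in $l$, so it vanishes at $l=0$ as well.
Chern characters of algebraic vector bundles span the algebraic classes \cite[Example 15.2.16]{fulton}, which proves the claim.

Now apply the claim to the inclusion $X^r\to V^r$, which is in $\X$.
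By (G1), it says that $\cl_*(i)^{\times r}-\tcl_*(i)^{\times r}$ is orthogonal to all algebraic classes on $V^r$.
\end{proof}

\section{Tangent Cones and Transversality}\label{sec.cones}
Fix an irreducible smooth projective variety $W$ of dimension $m$, and integers $k\geq2$, $d\geq3$ such that
\begin{equation}\label{eq.kd}
N:=\binom{d+k}{k}>(k+1)^2+2m.
\end{equation}
The reader may think of $k=2$ and $d$ large.

\subsection{A Family of Cones}
By a \emph{cone} we mean the spectrum of a graded $\C$-algebra that is finitely generated in degree one.
Isomorphisms of cones respect the grading.
We write $C_xX$ for the scheme-theoretic tangent cone of $X$ at a closed point $x$.

Let $A$ be a very ample line bundle on $W$.
An element $F$ of $H^0(W,A)\otimes\C[z_0,\dots,z_k]_d$ gives, for each $w\in W$, a form $F_w$ of degree $d$, defined up to a scalar.

\begin{lemma}\label{lem.family}
A general $F$ has the following properties.
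\begin{enumerate}
\item The hypersurface $H=\{F=0\}\subset W\times\PP^k$ is smooth and irreducible.
\item The set $W^\circ$ of those $w$ for which $F_w$ defines a smooth hypersurface in $\PP^k$ is open and dense.
\item For $w\neq w'$, the forms $F_w$ and $F_{w'}$ lie in different $GL_{k+1}$-orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is Bertini's theorem.
Claim (2) holds because the value of a general $F$ at a fixed point is a general form.
For $w\neq w'$, the evaluation map $F\mapsto(F_w,F_{w'})\in\C^N\times\C^N$ is surjective, since $A$ is very ample.
So the set of $F$ that violate (3) for this pair has codimension at least $N-(k+1)^2$.
The pairs $(w,w')$ depend on $2m$ parameters, and (3) follows from \eqref{eq.kd}.
\end{proof}

Fix such an $F$.
For $w\in W^\circ$, let $K_w=\{F_w=0\}\subset\C^{k+1}$.
This is an integral cone of dimension $k$ whose only singular point is the origin.
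A cone is called \emph{special} if it is isomorphic to
\[
\C^e\times K_{w_1}\times\dots\times K_{w_r}\qquad\text{for some } e,r\geq0\text{ and }w_1,\dots,w_r\in W^\circ.
\]
We need a unique factorization property for these cones.
General results of this kind are due to Hauser and M\"uller \cite{hm}, but our case has a short direct proof.

\begin{lemma}\label{lem.factor}
\begin{enumerate}
\item A special cone determines the multiset $\{w_1,\dots,w_r\}$, which we call its \emph{type}.
\item A product $C'\times C''$ of cones is special if and only if both factors are.
In this case its type is the sum of their types.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=\C^e\times\prod K_{w_j}$, and let $U$ be the degree one part of its coordinate ring.
The singular locus of $C$ has $r$ irreducible components $S_1,\dots,S_r$, where $S_j$ is obtained by replacing $K_{w_j}$ with its vertex.
The elements of $U$ that vanish on $S_j$ form the space $U_j$ of linear forms on the $j$-th factor.
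They generate the coordinate ring of $K_{w_j}$.
So $C$ determines the cones $K_{w_j}$ up to order and isomorphism, and (1) follows from Lemma \ref{lem.family}(3).

Suppose that $C=C'\times C''$, with corresponding decomposition $U=U'\oplus U''$.
Since $C$ is integral, so are $C'$ and $C''$.
Each $S_j$ has the form $S'\times C''$ or $C'\times S''$, where $S'$ and $S''$ are subcones.
In the first case, a linear form that vanishes on $S_j$ vanishes on $0\times C''$, so that $U_j\subset U'$.
In the second case, $U_j\subset U''$.
The ideal of $C$ in $\operatorname{Sym}U$ is generated by the forms $F_{w_j}\in\operatorname{Sym}^dU_j$.
Dividing by $U''$, we see that the ideal of $C'$ in $\operatorname{Sym}U'$ is generated by those $F_{w_j}$ for which $U_j\subset U'$.
As the $U_j$ are independent, $C'$ is special of type $\{w_j:U_j\subset U'\}$.
The same argument applies to $C''$.
The converse is clear.
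\end{proof}

\subsection{The Cycles of Special Points}
Let $X$ be a variety of dimension $n$, and let $r\geq0$.
Define a function $\gamma^X_r$ on the closed points $(x,w)=(x,w_1,\dots,w_r)$ of $X\times W^r$ by
\[
\gamma_r^X(x,w)=
\begin{cases}
\#\{\sigma\in\mathfrak{S}_r:\sigma w=w\}&\text{if $C_xX$ is special of type $\{w_1,\dots,w_r\}$,}\\
0&\text{otherwise.}
\end{cases}
\]
Thus $\gamma_0^X$ is the indicator function of the smooth locus of $X$.

We use the following theorem of Hironaka \cite[Chapter II, \S1]{hironaka}.
If $X$ is normally flat along a smooth locally closed subvariety $T$, and $x\in T$, then $C_xX$ is invariant under translation by the tangent space $T_xT$, and
\begin{equation}\label{eq.hironaka}
C_xX\cong N_x\times\C^{\dim T},
\end{equation}
where $N_x$ is the fiber at $x$ of the normal cone of $T$ in $X$.
By generic flatness and Noetherian induction, $X$ is a finite disjoint union of such subvarieties $T$.

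\begin{lemma}\label{lem.constructible}
The function $\gamma_r^X$ is constructible, and its support has dimension at most $n-kr$.
\end{lemma}

\begin{proof}
It suffices to work over one $T$ as above.
After refining the partition, we may assume that the normal cone is embedded in $T\times\C^a$, where $a$ is the embedding dimension of its fibers.
By \eqref{eq.hironaka} and Lemma \ref{lem.factor}, we have $\gamma^X_r(x,w)\neq0$ if and only if $w\in(W^\circ)^r$, the number $e=n-kr-\dim T$ is nonnegative, and $N_x\cong\C^e\times\prod K_{w_j}$.
The last condition means that $a=e+(k+1)r$ and that some $g\in GL_a$ carries one cone to the other.
The triples $(x,w,g)$ with this property form a constructible set, so the support is constructible by Chevalley's theorem.
The order of the stabilizer of $w$ is a constructible function as well.

Finally, the support has finite fibers over $T$ by Lemma \ref{lem.factor}(1), and it is empty unless $\dim T\leq n-kr$.
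\end{proof}

\begin{defn}
Let $G_r(X)\subset X\times W^r$ be the closure of the support of $\gamma_r^X$.
We set
\[
\Gamma_r(X)=\sum_Z\mu_Z\,[Z],
\]
where $Z$ runs through the irreducible components of $G_r(X)$ of dimension $n-kr$, and $\mu_Z$ is the generic value of $\gamma^X_r$ on $Z$.
\end{defn}

This cycle depends only on the abstract variety $X$.
We have $\Gamma_0(X)=[X]$, and $\Gamma_r(X)=0$ for $kr>n$.

For $I\subset\{1,\dots,r\}$, let
\[
\pi_I\colon(X\times W^{|I|})\times(X'\times W^{r-|I|})\longrightarrow X\times X'\times W^r
\]
be the shuffle isomorphism that places the first $|I|$ copies of $W$ in the positions $I$.

\begin{prop}\label{prop.product}
For varieties $X$ and $X'$,
\[
\Gamma_r(X\times X')=\sum_{I}\pi_{I*}\big(\Gamma_{|I|}(X)\times\Gamma_{r-|I|}(X')\big).
\]
\end{prop}

\begin{proof}
It suffices to prove the corresponding identity of functions,
\[
\gamma_r^{X\times X'}(x,x',w)=\sum_I\gamma^X_{|I|}(x,w_I)\,\gamma^{X'}_{r-|I|}(x',w_{I^c}),
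\]
and to take generic values in the top dimension.
The tangent cone of $X\times X'$ at $(x,x')$ is $C_xX\times C_{x'}X'$.
By Lemma \ref{lem.factor}, both sides vanish unless these two cones are special and their types add up to the multiset of $w$.
In that case, let $a_v$ and $b_v$ be the multiplicities of $v\in W^\circ$ in the two types.
Exactly $\prod_v\binom{a_v+b_v}{a_v}$ subsets $I$ contribute, and each contributes $\prod_va_v!\,b_v!$.
The total is $\prod_v(a_v+b_v)!$, which is the left hand side.
\end{proof}

\subsection{Strong Transversality}
Let $X$ be a closed subvariety of a smooth variety $V$.

\begin{defn}\label{def.adapted}
A Whitney stratification of $X$ is \emph{adapted} if it satisfies two conditions.
\begin{itemize}
\item[(A1)] For every stratum $T$ and every $x\in T$, the cone $C_xX\subset T_xV$ is invariant under translation by $T_xT$.
\item[(A2)] Each $G_r(X)\subset V\times W^r$ has a Whitney stratification such that $\gamma_r^X$ is constant on the strata, each irreducible component is a union of strata, and each stratum maps submersively to a stratum of $X$.
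\end{itemize}
Two closed irreducible subvarieties of $V$ are \emph{strongly transverse} if they have adapted stratifications whose strata are pairwise transverse, and their scheme-theoretic intersection is reduced.
\end{defn}

\begin{lemma}\label{lem.notion}
Adapted stratifications exist, and strong transversality is a notion of transversality.
\end{lemma}

\begin{proof}
The map $\bigsqcup_rG_r(X)\to X$ is proper and algebraic.
It can therefore be stratified so that finitely many given constructible subsets of source and target are unions of strata \cite[Part I, Section 1.7]{gm2}.
In the source we prescribe the irreducible components and the level sets of the functions $\gamma^X_r$.
In the target we prescribe the pieces of a normally flat partition.
This gives (A2), and Hironaka's theorem gives (A1).

Symmetry and (T3) are clear.
In (T1), the lower bound on the dimension of each component holds because $V$ is smooth, and the upper bound follows from the transversality of the strata.

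For (T2), fix adapted stratifications of $X$ and $X'$ in the Grassmannian $G$.
The translate of an adapted stratification is adapted.
By Kleiman's theorem \cite{kl74}, the strata of $X$ and $gX'$ are transverse for general $g$.
The scheme $\{(g,x,x'):gx'=x\}$ is smooth over $X\times X'$, because $G$ is homogeneous.
So it is reduced.
In characteristic zero, its general fiber $X\cap gX'$ over the group is then reduced as well \cite[Th\'eor\`eme 9.7.7]{ega}.
\end{proof}

\begin{prop}\label{prop.restrict}
Let $M\subset V$ be smooth and strongly transverse to $X$, and let $Y=X\cap M$.
Write $\Gamma_r(X)=\sum\mu_Z[Z]$.
Then $M\times W^r$ is transverse to a Whitney stratification of each $Z$, and
\[
\Gamma_r(Y)=\sum_Z\mu_Z\,[Z\cap(M\times W^r)],
\]
where the intersections carry their reduced structure.
\end{prop}

\begin{proof}
Let $c$ be the codimension of $M$, and let $x\in Y$ lie in the stratum $T$ of $X$.
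Choose local equations $g_1,\dots,g_c$ for $M$, and a complement $\tau\subset T_xT$ to $T_xM$ in $T_xV$.
By (A1),
\[
C_xX=(C_xX\cap T_xM)\times\tau,
\]
and the differentials of the $g_j$ are coordinates on the factor $\tau$.
So they form a regular sequence on $C_xX$.
It follows that they cut out the tangent cone of the scheme $X\cap M$ \cite{vv}.
This scheme is reduced by assumption, so $C_xX\cong C_xY\times\C^c$.
Lemma \ref{lem.factor} now shows that $\gamma_r^Y$ is the restriction of $\gamma^X_r$.

The strata of $G_r(X)$ in (A2) are submersive over strata of $X$, so they are transverse to $M\times W^r$.
Put $e=n-kr$, where $n=\dim X$.
Each $Z$ contains exactly one stratum $Z^\circ$ of dimension $e$, and $\gamma_r^X=\mu_Z$ on it.
All other strata of $G_r(X)$ meet $M\times W^r$ in dimension less than $e-c$.
On the other hand, every component of $Z\cap(M\times W^r)$ has dimension at least $e-c$.
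So it has dimension $e-c$ and meets $Z^\circ$ in a dense set.
Since $e-c=\dim Y-kr$, the formula follows.
\end{proof}

\section{Twisting by a Cohomology Class}\label{sec.twist}
We keep $W$ and $F$, and we fix a basic class $\kappa$.
For a cycle $\Gamma=\sum\mu_Z[Z]$ on a variety, with all $Z$ projective, let $\kappa_*(\Gamma)$ be the sum of the images of the classes $\mu_Z\kappa_*(Z)$.

\begin{defn}
Let $\alpha\in H^{\ev}(W)$, and let $X$ be a projective variety.
The \emph{twisted class} of $X$ is
\begin{equation}\label{eq.twist}
\kappa^\alpha_*(X)=\sum_{r\geq0}\frac1{r!}\,p_{r*}\Big(q_r^*(\alpha^{\times r})\cap\kappa_*\big(\Gamma_r(X)\big)\Big)\in H_{\ev}(X),
\end{equation}
where $p_r$ and $q_r$ are the projections of $X\times W^r$ to $X$ and $W^r$.
We let $\kappa^\alpha$ be the pair that sends $f\colon M\to V$ to $\kappa^*(N_f)$, and $i\colon X\to V$ to $i_*\kappa^\alpha_*(X)$.
\end{defn}

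The sum is finite.
Its term $r=0$ is $\kappa_*(X)$ by (K2), so that $\kappa^0_*=\kappa_*$.

\begin{thm}\label{thm.twist}
Let $\alpha,\beta\in H^{\ev}(W)$.
\begin{enumerate}
\item The pair $\kappa^\alpha$ is Gysin coherent with respect to $\X_0$, and hence with respect to $\X_{CM}$.
\item If $\alpha\sim\beta$, then $\kappa^\alpha$ and $\kappa^\beta$ are congeneric.
\item If $\alpha$ is algebraic, then so is $\kappa^\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
The terms with $r\geq1$ in \eqref{eq.twist} have degree at most $2(\dim X-kr)$, so the top component is $[X]$.
Axioms (G2) and (G3) hold because \eqref{eq.twist} is intrinsic to $X$.

Let us check (G1).
Denote the $r$-th term of \eqref{eq.twist}, without the factor $1/r!$, by $t_r(X)$.
As $\alpha$ is even, $\alpha^{\times r}$ is invariant under permutations of the factors.
Thus Proposition \ref{prop.product}, together with (K1) and (K3), gives
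\[
t_r(X\times X')=\sum_{a+b=r}\binom ra\,t_a(X)\times t_b(X').
\]
Dividing by $r!$ and summing over $r$ yields $\kappa^\alpha_*(X\times X')=\kappa^\alpha_*(X)\times\kappa^\alpha_*(X')$.

For (G4) we use strong transversality, which is admissible by Lemma \ref{lem.notion}.
Let $f\colon M\to V$ be strongly transverse to $X$, and let $Y=X\cap M$.
Consider the inclusion $\phi=f\times\operatorname{id}\colon M\times W^r\to V\times W^r$, and let $P$ and $P'$ be the projections to $V$ and $M$.
The normal bundle of $\phi$ is $P'^*N_f$, and $f^!P_*=P'_*\phi^!$ by base change \cite[Proposition 2.4]{bw}.
Write $a$ for the pull-back of $\alpha^{\times r}$ to either product.
By Proposition \ref{prop.restrict}, property (K4) applies to $\phi$ and each component $Z$ of $\Gamma_r(X)$.
Therefore
\begin{align*}
f^!P_*\big(a\cap\kappa_*(Z)\big)
&=P'_*\big(a\cap\phi^!\kappa_*(Z)\big)\\
&=\kappa^*(N_f)\cap P'_*\big(a\cap\kappa_*(Z\cap(M\times W^r))\big).
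\end{align*}
Multiply by $\mu_Z$ and sum over $Z$.
By (K2) and Proposition \ref{prop.restrict}, we get $f^!t_r(X)=\kappa^*(N_f)\cap t_r(Y)$ in $H_*(M)$.
Summing over $r$ proves (G4), and completes the proof of (1).

The genus of $\kappa^\alpha$ takes on $X$ the value
\[
\varepsilon_*\kappa_*(X)+\sum_{r\geq1}\frac1{r!}\big\langle\alpha^{\times r},\,q_{r*}\kappa_*(\Gamma_r(X))\big\rangle,
\]
where $\varepsilon_*$ is the augmentation.
The classes $q_{r*}\kappa_*(\Gamma_r(X))$ are algebraic by (K1).
So each summand is an algebraic invariant of $\alpha$, which proves (2).

Finally, (3) follows from (K1), because the cap product with an algebraic class pulled back from the smooth variety $W^r$ preserves algebraic classes.
\end{proof}

It remains to see that the twist can be detected.
Let $\PP^{k+1}$ have coordinates $[z_0:\dots:z_k:z_{k+1}]$, and let $o=[0:\dots:0:1]$.
The \emph{test variety} is the hypersurface
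\[
X_W=\{F=0\}\subset W\times\PP^{k+1},
\]
which is a family of projective cones over $W$.
Let $\iota\colon W\to X_W$ be the section $w\mapsto(w,o)$.

\begin{prop}\label{prop.test}
The variety $X_W$ is irreducible, normal and Cohen-Macaulay, of dimension $m+k$.
For all $\alpha\in H^{\ev}(W)$,
\[
\kappa^\alpha_*(X_W)=\kappa_*(X_W)+\iota_*\big(\alpha\cap\kappa_*(W)\big).
\]
\end{prop}

\begin{proof}
The complement of $\iota(W)$ in $X_W$ is the total space of a line bundle over $H$, so it is smooth and irreducible by Lemma \ref{lem.family}(1).
The hypersurface $X_W$ is Cohen-Macaulay, and $\iota(W)$ has codimension $k\geq2$ in it.
Hence $X_W$ is integral and normal.

A special cone with $r$ singular factors has embedding codimension $r$.
As $X_W$ is a hypersurface, $\Gamma_r(X_W)=0$ for $r\geq2$.
For $w\in W^\circ$, the initial form of the local equation of $X_W$ at $\iota(w)$ is $F_w$, so the tangent cone is $\C^m\times K_w$.
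The remaining singular points form a set of dimension less than $m$, over which the support of $\gamma_1^{X_W}$ has finite fibers.
Thus $\Gamma_1(X_W)$ is the subvariety $\{(\iota(w),w)\}\cong W$, with multiplicity one.
Substituting in \eqref{eq.twist} gives the formula.
\end{proof}

\begin{remark}\label{rem.terminal}
Blowing up $\iota(W)$ resolves $X_W$, with exceptional divisor $H$ of discrepancy $k-d$.
We may satisfy \eqref{eq.kd} with $d=3$ and $k$ large, and then $X_W$ has terminal singularities.
So the failures of uniqueness below persist on terminal hypersurfaces.
\end{remark}

\section{The Range of the Uniqueness Theorem}\label{sec.range}
Let $W$ be an irreducible smooth projective variety, and let $\pr\colon W\times\PP^n\to W$ be the projection.

\begin{thm}\label{thm.main}
For $x,y\in H_*(W)$, the following are equivalent.
\begin{enumerate}
\item There are congeneric classes $\cl$, $\tcl$ and an inclusion $i\colon X\to W\times\PP^n$ in $\X$ such that $\pr_*\cl_*(i)=x$ and $\pr_*\tcl_*(i)=y$.
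\item The classes $x$ and $y$ are even, and $x\sim y$.
\end{enumerate}
If {\rm(2)} holds, one may take for $i$ the inclusion of the test variety $X_W\subset W\times\PP^3$.
If moreover $x$ and $y$ are algebraic, one may take $\cl$ and $\tcl$ to be algebraic.
\end{thm}

\begin{proof}
That (1) implies (2) follows from Lemma \ref{lem.even}, Theorem \ref{thm.genus} and Lemma \ref{lem.sim}(1).

Assume (2).
Take $k=2$, and let $\kappa$ be the Chern-Mather class.
The class $a=\pr_*i_*\kappa_*(X_W)$ is algebraic.
We can write $\kappa_*(W)=u\cap[W]$, where $u$ is algebraic with constant term $1$, so that $u^{-1}$ is algebraic too.
Put
\[
\alpha=u^{-1}\cup(x-a),\qquad\beta=u^{-1}\cup(y-a).
\]
Then $\alpha\sim\beta$ by Lemma \ref{lem.sim}.
By Theorem \ref{thm.twist}, the classes $\kappa^\alpha$ and $\kappa^\beta$ are Gysin coherent and congeneric, and they are algebraic if $x$ and $y$ are.
By Proposition \ref{prop.test}, we have $i\in\X_{CM}$ and
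\[
\pr_*i_*\kappa^\alpha_*(X_W)=a+u\cup\alpha=x,\qquad\pr_*i_*\kappa^\beta_*(X_W)=a+u\cup\beta=y.\qedhere
\]
\end{proof}

Say that two classes \emph{agree over $W$} if they agree on all inclusions $X\to W\times\PP^n$ in $\X$, for all $n\geq0$.
Say that \emph{uniqueness holds over $W$} if any two congeneric classes agree over $W$.

A class $z\in H^*(W\times\PP^n)$ is determined by its \emph{coordinates} $\pr_*(z\cup h^j)\in H^*(W)$, where $h$ is the hyperplane class and $0\leq j\leq n$.
Theorem \ref{thm.genus} and Lemma \ref{lem.sim}(1) show that
\begin{equation}\label{eq.coord}
\pr_*\big(\cl_*(i)\cup h^j\big)\sim\pr_*\big(\tcl_*(i)\cup h^j\big)
\end{equation}
for congeneric $\cl$ and $\tcl$.

\begin{cor}\label{cor.range}
Uniqueness holds over $W$ if and only if no two distinct classes in $H^{\ev}(W)$ have the same algebraic invariants.
In particular:
\begin{enumerate}
\item It holds if $H^{\ev}(W)$ is spanned by algebraic classes.
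\item It fails if $H^{\ev}(W)$ contains a class that is not Hodge.
\item If $W$ satisfies the Hodge conjecture, then it holds if and only if $H^{\ev}(W)$ is spanned by algebraic classes.
\end{enumerate}
\end{cor}

\begin{proof}
The criterion is sufficient by \eqref{eq.coord}, and necessary by Theorem \ref{thm.main}.
Statement (1) follows from Lemma \ref{lem.sim}(3) and Poincar\'e duality, and (2) follows from Proposition \ref{prop.hodgegroup}(1).
Together they imply (3).
\end{proof}

\begin{example}
Uniqueness holds over all rational homogeneous varieties and all smooth projective toric varieties.
If $\dim W\leq3$, the Hodge conjecture is known, and uniqueness holds over $W$ exactly when $h^{2,0}(W)=0$.
\end{example}

Restricting attention to algebraic classes does not remove the difficulty.

\begin{cor}\label{cor.D}
Any two congeneric algebraic classes agree over $W$ if and only if $D(W)$ holds.
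\end{cor}

\begin{proof}
By Lemma \ref{lem.sim}(3), conjecture $D(W)$ says that algebraic classes $x\sim y$ on $W$ are equal.
Now use \eqref{eq.coord} in one direction, and the last sentence of Theorem \ref{thm.main} in the other.
\end{proof}

\section{The $L$-Class and the Standard Conjectures}\label{sec.L}
A Gysin coherent class is of \emph{signature type} if it is congeneric to the $L$-class.
In this section we use Example \ref{ex.L}, and hence Tan's theorem.

\begin{thm}\label{thm.L}
Let $W$ be an irreducible smooth projective variety.
\begin{enumerate}
\item Every class of signature type agrees with $L$ over $W$ if and only if $H^{\ev}(W)$ contains no nonzero null class.
\item If $B(W)$ holds, then every Hodge-valued class of signature type agrees with $L$ over $W$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cl$ be of signature type, and let $i\colon X\to W\times\PP^n$ be in $\X$.
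The coordinates of $i_*L_*(X)$ are algebraic.
By \eqref{eq.coord} and Lemma \ref{lem.sim}(2), the coordinates of $\cl_*(i)-i_*L_*(X)$ are therefore null.
They vanish if $W$ has no nonzero null class.
They also vanish under the hypotheses of (2), by Proposition \ref{prop.B}.

Conversely, let $\alpha\neq0$ be null.
By Theorem \ref{thm.twist}, the twisted class $L^\alpha$ is of signature type.
By Proposition \ref{prop.test}, the difference $L^\alpha_*(X_W)-L_*(X_W)$ projects to $\alpha\cap L_*(W)\in H_*(W)$.
This is nonzero, since $L_*(W)$ has top component $[W]$.
\end{proof}

\begin{example}\label{ex.elliptic}
Let $E$ be an elliptic curve without complex multiplication, and let $a,b$ be a basis of $H^1(E)$.
The Hodge group of $W=E\times E$ is $SL(H^1(E))$, acting diagonally.
The element $a\mapsto2a$, $b\mapsto b/2$ multiplies $\alpha=a\times a\in H^2(W)$ by $4$.
So all rational multiples of $\alpha$ are null, by Proposition \ref{prop.hodgegroup}(2).
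Take $k=2$.
The classes $L^{t\alpha}$, $t\in\Q$, are then Gysin coherent, and each has the signature as its genus on every projective variety.
On the normal fourfold $X_W\subset E\times E\times\PP^3$ they take the pairwise distinct values
\[
L^{t\alpha}_*(X_W)=L_*(X_W)+t\,\iota_*(\alpha\cap[W]).
\]

The correction term here lies in degree two, where $L_*(X_W)$ vanishes for reasons of parity.
This can be avoided by using $W=E\times E\times\PP^1$ and the null class $a\times a\times h$ of degree four.
By \eqref{eq.twist}, the resulting twisted classes are concentrated in degrees $2\dim X-4j$ for every $X$, just as $L_*(X)$ is.
\end{example}

\begin{example}
The criterion of Theorem \ref{thm.L}(1) is strictly weaker than that of Corollary \ref{cor.range}.
Let $W$ be a surface whose Picard number equals $h^{1,1}$ and with $h^{2,0}>0$, such as the Fermat quartic.
A null class $x$ is orthogonal to all algebraic classes, so it lies in $H^{2,0}\oplus H^{0,2}$.
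Taking $\xi$ to be the class of the diagonal gives $\int_Wx\cup x=0$.
The intersection form is positive definite on the real points of $H^{2,0}\oplus H^{0,2}$, so $x=0$.
Thus the signature determines the $L$-class over $W$, although uniqueness fails over $W$.
\end{example}

Finally, we let $W$ vary.

\begin{thm}\label{thm.standard}
The following are equivalent, where agreement means agreement on all inclusions in $\X$ with irreducible projective target.
\begin{enumerate}
\item Conjecture $D$, or equivalently conjecture $B$, holds for all smooth complex projective varieties.
\item Any two congeneric algebraic classes agree.
\item Every Hodge-valued class of signature type agrees with the Goresky-MacPherson $L$-class.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (1) and (2) are equivalent by Corollary \ref{cor.D}, and (1) implies (3) by Theorem \ref{thm.L}(2).

Assume (3), and let $\alpha$ be an algebraic class on $W$ that is orthogonal to all algebraic classes.
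Then $\alpha$ is null by Lemma \ref{lem.sim}(3).
By Theorem \ref{thm.twist}, the class $L^\alpha$ is of signature type and algebraic, hence Hodge-valued.
So it agrees with $L$ on the inclusion of $X_W$.
Proposition \ref{prop.test} gives $\alpha\cap L_*(W)=0$, that is, $\alpha=0$.
This proves $D(W)$.
\end{proof}

\end{document}
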